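\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bP}{\bar{\mathbb P}}
\newcommand{\bE}{\bar{\mathbb E}}

\title{\bf Boundary driven interacting Brownian gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study Brownian particles in a smooth bounded domain of $\real^d$
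  that interact through a pair potential and are exchanged at the
  boundary with a reservoir whose chemical potential varies from point
  to point. The entrance rate is infinite and depends on the
  configuration. For every stable potential satisfying a mild local
  regularity condition, singular potentials included, we prove that
  the dynamics exists from every finite configuration of finite
  energy, is the unique solution of a martingale problem, and is a
  strong Markov process with continuous paths. This extends a theorem
  of Bertini and Posta on independent particles in an interval. There
  is at most one stationary distribution. A reversible one exists
  exactly when the chemical potential is constant, and it is then the
  grand canonical Gibbs measure. For repulsive potentials and for
  potentials of Lennard-Jones type we show that the stationary
  distribution exists and is approached exponentially fast, at any
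  temperature and arbitrarily far from equilibrium.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A colloidal suspension placed between two baths at different chemical
potentials settles into a state that carries a current. No general
formula describes such a state, which has to be defined through the
dynamics. For lattice gases the definition is elementary, since a bath
can be represented by creating and removing particles at the boundary
sites with finite rates. A rich theory has been built on these models,
see \cite{mft}.

In the continuum a Brownian particle created at an absorbing boundary
is lost at once, so the creation rate has to be infinite. Bertini and
Posta \cite{BP} showed that, for independent particles in an interval,
this prescription does define a Markov process with continuous paths.
Carinci, Floreani, Giardin\`a and Redig \cite{CFGR} extended the
definition to independent particles in regular domains of $\real^d$,
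and proved duality and convergence to a Poisson stationary state. Both
papers rest on an explicit Poissonian formula for the transition
function. The case of interacting particles is left for future
research in \cite{CFGR}, and we are not aware of a later construction.

Here we construct the gas with interaction, in any dimension. In the
interior of the domain $D$ the particles obey
\begin{equation}
  \label{eq:sde}
  dX_i=-\frac12\sum_{j\ne i}\nabla\phi(X_i-X_j)\,dt+dw_i,
\end{equation}
where the $w_i$ are independent Brownian motions and the inverse
temperature is included in $\phi$. Particles are absorbed at
$\partial D$. The reservoir has activity $\lambda(y)$ at
$y\in\partial D$. Informally, it inserts particles at distance
$\epsilon\downarrow0$ from $y$ at rate $\lambda(y)e^{-W}/(2\epsilon)$
per unit area, where $W$ is the energy needed for the insertion. This
is the local detailed balance rule. We express it as a martingale
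problem, and prove existence and uniqueness for all stable potentials
satisfying a local regularity condition. No positivity, boundedness,
superstability or smallness is required. An example shows that
stability cannot be dropped.

In the same generality we prove that there is at most one stationary
distribution, and that a reversible one exists if and only if
$\lambda$ is constant. For repulsive potentials, and for potentials
with a non-integrable power law core such as the Lennard-Jones one, we
construct the non-equilibrium stationary state and prove exponential
convergence to it. A second example shows that stability alone does
not give a spectral gap, even at equilibrium.

The main difficulty is that, already for independent particles, the
number of particles is unbounded in every time interval \cite{BP}. One
cannot therefore stop the process when the force or the insertion rate
becomes large. Nor can one simply apply the Girsanov theorem to the
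free gas, because the interaction modifies an infinite rate. We obtain
uniqueness from a gradient bound for truncated resolvents that is
linear in the truncation level. For existence we start from a
reversible process with the same reservoir. We then use time reversal
and a Feynman--Kac weight to start it from a prescribed configuration.
The stationary state is obtained from a virial inequality. Three
questions are left open: hard spheres with reflection, interacting
particles with an activity that vanishes somewhere, and the existence
of a stationary state for every stable potential.

Stochastic particle reservoirs go back to Bergmann and Lebowitz
\cite{BL}, and injection rules for simulations of diffusing particles
are discussed in \cite{NSS}. Our boundary condition is a parabolic
analogue of the interior-boundary conditions of \cite{Tu}. A fixed
number of interacting particles with sticky boundary is treated in
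\cite{Vo}. Without the boundary term, our martingale problem is that
of the Dean--Kawasaki equation, which is analyzed in \cite{KLR} by
means of exponential test functions. We also use the perturbation
method of Stroock and Varadhan \cite{SV}, Dirichlet forms on
configuration spaces as in \cite{AKR,Os}, and forward and backward
martingales as in \cite{LZ}.

\section{Construction and basic properties}
\label{sec:con}

Let $D\subset\real^d$, $d\ge1$, be bounded, open and connected, with
$C^\infty$ boundary. We write $\nn$ for the inward unit normal and
$\sigma$ for the surface measure, which is the counting measure if
$d=1$. Let $\mc D$ be the space of functions in $C^\infty(\bar D)$
that vanish on $\partial D$, and let $m\in\mc D$ solve
$\frac12\Delta m=-1$. The function $m$ is comparable to
$\dist(\cdot,\partial D)$.

As in \cite{BP}, the state space $\Omega$ consists of the integer
valued Radon measures $\omega$ on $D$ with $\omega(m)<\infty$. We
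write $N(\omega)=|\omega|=\omega(D)$, denote by $0$ the empty
configuration, count multiplicities in sums over $x\in\omega$, and set
$\delta_y=0$ for $y\in\partial D$. We give $\Omega$ the topology of
weak convergence of the finite measures $m\omega$ on $D$. Thus
$\omega_j\to\omega$ if and only if the convergence holds vaguely and
$\omega_j(m)\to\omega(m)$. The measures $m\omega$ form a closed set,
so $\Omega$ is Polish. The maps $\omega\mapsto\omega(f)$,
$f\in\mc D$, are continuous. We fix a countable set
$\mc D_0\subset\mc D$, dense for the $C^2$ norm, for which these maps
determine convergence in $\Omega$. This topology is finer than that of
\cite{BP}.

We first define the dynamics for general Borel coefficients
$a\colon\partial D\times\Omega\to[0,\infty]$ and
$b\colon D\times\Omega\to\real^d$. Set
\begin{equation*}
  \beta(\omega):=\sum_{x\in\omega}|b(x,\omega)|
  +\frac12\int_{\partial D}a(y,\omega)\,\sigma(dy).
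\end{equation*}
A probability on $C(\real_+;\Omega)$, with canonical process
$\omega_t$, is a \emph{solution} of the martingale problem if
\begin{equation}
  \label{eq:int}
  \int_0^t\big[|\omega_s|+\beta(\omega_s)^2\big]\,ds<\infty
  \qquad\text{a.s.\ for each } t,
\end{equation}
and, for each $f\in\mc D$,
\begin{equation}
  \label{eq:mp}
  M^f_t:=\omega_t(f)-\omega_0(f)-\int_0^t\Big[
  \omega_s\big(\tfrac12\Delta f+b(\cdot,\omega_s)\cdot\nabla f\big)
  +\frac12\int_{\partial D}a(\cdot,\omega_s)\,\partial_\nn f\,d\sigma
  \Big]ds
\end{equation}
is a local martingale with
$\langle M^f\rangle_t=\int_0^t\omega_s(|\nabla f|^2)\,ds$. We denote
by $\Omega_*$ the set of those $\omega\in\Omega$ for which there is a
solution with $\omega_0=\omega$.

Let now $\phi\colon\real^d\to\real\cup\{+\infty\}$ be even. We set
$\nabla\phi=0$ where $\phi$ is infinite or not differentiable. For a
finite configuration $\omega=\sum_i\delta_{x_i}$ let
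\begin{equation*}
  H(\omega):=\sum_{i<j}\phi(x_i-x_j),\qquad
  W(x,\omega):=\sum_i\phi(x-x_i),
\end{equation*}
and let $\Omega_H$ be the set of finite configurations with
$H<\infty$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] There is $\kappa\ge0$ such that
  $H(\omega)\ge-\kappa|\omega|$ for each finite $\omega\in\Omega$.
\item[(A2)] The function $e^{-\phi}$ is continuous, $\phi$ is locally
  Lipschitz on $\{\phi<\infty\}$, and $|\nabla\phi|^2e^{-\phi}$ is
  locally integrable on $\real^d$.
\item[(A3)] The activity $\lambda\colon\partial D\to(0,\infty)$ is
  Lipschitz.
\end{itemize}
The \emph{boundary driven interacting Brownian gas} is the martingale
problem with
\begin{equation}
  \label{eq:ab}
  a(y,\omega)=\lambda(y)\,e^{-W(y,\omega)},\qquad
  b(x,\omega)=-\frac12\sum_{z\in\omega}\nabla\phi(x-z),
  \qquad\omega\in\Omega_H.
\end{equation}
Note that $\nabla\phi(0)=0$, so there is no self-interaction. Outside
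$\Omega_H$ we set $a=\infty$ and $b=0$. By \eqref{eq:int}, a solution
spends zero time there.

Fix a Lipschitz function $g$ on $\bar D$, smooth in $D$, with
$e^g=\lambda$ on $\partial D$. If $\lambda$ is constant we take $g$
constant. Define the Lebesgue--Poisson measure $\ell$ and the Gibbs
probability $\mu$ by
\begin{equation*}
  \ell(F):=\sum_{n\ge0}\frac1{n!}\int_{D^n}
  F\Big(\sum_{i=1}^n\delta_{x_i}\Big)dx,\qquad
  \mu(d\omega):=\Xi^{-1}e^{\omega(g)-H(\omega)}\,\ell(d\omega).
\end{equation*}
By (A1) the normalization $\Xi$ is finite, and $N$ has exponential
moments of all orders under $\mu$. The main result is the following.
Its proof occupies Sections~\ref{sec:mp} and~\ref{sec:ex}.

\begin{teo}
  \label{t:mt}
  Assume {\rm(A1)--(A3)}. For each $\omega\in\Omega_H$ the martingale
  problem with coefficients \eqref{eq:ab} has exactly one solution
  $\bb P_\omega$ starting from $\omega$. More precisely, $\Omega_*$ is
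  a Borel set containing $\Omega_H$, the solution from each of its
  points is unique, and $\{\bb P_\omega\}_{\omega\in\Omega_*}$ is a
  strong Markov family on $C(\real_+;\Omega)$ whose paths never leave
  $\Omega_*$. For each $t>0$ and $\omega\in\Omega_*$ the transition
  probability $P_t(\omega,\cdot)$ is equivalent to $\mu$.
\end{teo}

In particular, at each fixed positive time the configuration lies in
$\Omega_H$. Part of the theorem does not depend on the form of the
coefficients.

\begin{teo}
  \label{t:gen}
  Let $a,b$ be arbitrary Borel coefficients.
  \begin{itemize}
  \item[\rm(i)] There is at most one solution from each
    $\omega\in\Omega$. The set $\Omega_*$ is Borel, and the solutions
    form a strong Markov family whose paths never leave $\Omega_*$.
  \item[\rm(ii)] If $\beta$ is bounded, then $\Omega_*=\Omega$ and
    $P_tF$ is continuous for each $t>0$ and each bounded Borel $F$.
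  \end{itemize}
\end{teo}

\begin{re}
  \label{re:free}
  Take $b=0$ and $a=\lambda$, with $\lambda\ge0$ bounded and Borel. We
  check in Section~\ref{sec:abs} that $\omega_t$ is then distributed
  as the sum of the surviving initial particles and an independent
  Poisson process. Its intensity is
  $\mathbf E_x[\lambda(X_\tau);\tau\le t]\,dx$, where $X$ is a
  Brownian motion and $\tau$ its exit time from $D$. For $D=(0,1)$
  this is the transition function of \cite{BP}. Hence
  Theorem~\ref{t:gen} contains \cite[Theorem~2.3]{BP}, for all initial
  data, with continuity of the paths in a finer topology. In this
  topology the process is strong Feller, while in that of \cite{BP} it
  is not Feller.
\end{re}

The next two statements, proved in Section~\ref{sec:st}, concern
stationary distributions. These are understood as probabilities on
$\Omega_*$.

\begin{pro}
  \label{t:rev}
  Assume {\rm(A1)--(A3)}. There is at most one stationary distribution
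  $\pi$. If it exists, then $P_t(\omega,\cdot)\to\pi$ in total
  variation for each $\omega\in\Omega_*$. A reversible distribution
  exists if and only if $\lambda$ is constant, and it is then the
  grand canonical Gibbs measure $\mu$.
\end{pro}

For the existence of $\pi$ out of equilibrium we consider two classes
of potentials.
\begin{itemize}
\item[(R)] $\phi(x)=\varphi(|x|)$, where $\varphi\ge0$ is
  nonincreasing and, on some interval $(0,r_0]$, is of class $C^1$
  with $\varphi'<0$.
\item[(LJ)] $\phi$ is finite away from the origin, and there are
  $\gamma>d$ and $c>0$ such that
  $-x\cdot\nabla\phi(x)\ge c|x|^{-\gamma}$ and
  $|\nabla\phi(x)|\le c^{-1}|x|^{-\gamma-1}$ for a.e.\ $x$ near the
  origin.
\end{itemize}
The first class contains the Gaussian core, Yukawa and Riesz
potentials, including the Coulomb one in $d=3$. The second contains
the Lennard-Jones potential in $d\le3$. These examples satisfy (A1)
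and (A2) at every temperature.

\begin{teo}
  \label{t:ness}
  Assume {\rm(A1)--(A3)} and either {\rm(R)} or {\rm(LJ)}. Then the
  stationary distribution $\pi$ exists and $d\pi/d\mu\in L^2(\mu)$.
  There are $c,C>0$ such that
  \begin{equation}
    \label{eq:l2}
    \|P_tF-\pi(F)\|_{L^2(\mu)}\le Ce^{-ct}\|F\|_{L^2(\mu)},
    \qquad F\in L^2(\mu),\ t\ge0.
  \end{equation}
  Moreover, for each $\omega\in\Omega_H$ there is $C_\omega<\infty$
  such that
  $\|P_t(\omega,\cdot)-\pi\|_{\rm TV}\le C_\omega e^{-ct}$.
\end{teo}

Appendix~\ref{sec:appb} shows that Theorem~\ref{t:mt} fails without
(A1), and that \eqref{eq:l2} does not follow from (A1)--(A3) alone.

We end this section with the generator. Let $\mc C$ be the algebra of
functions $F=\Phi(\omega(f_1),\dots,\omega(f_j))$, with $f_i\in\mc D$
and $\Phi$ smooth and bounded together with its derivatives. For
$x\in\omega$, the operators $\nabla_x$ and $\Delta_x$ act on the
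position of that particle, and
$\nabla F\cdot\nabla G:=\sum_{x\in\omega}\nabla_xF\cdot\nabla_xG$. Set
$L:=L_0+B$, where $L_0F:=\frac12\sum_{x\in\omega}\Delta_xF$ and
\begin{equation*}
  BF(\omega):=\sum_{x\in\omega}b(x,\omega)\cdot\nabla_xF(\omega)
  +\frac12\int_{\partial D}a(y,\omega)\,
  \nn(y)\cdot\nabla_yF(\omega+\delta_y)\,\sigma(dy).
\end{equation*}
Then $|LF|\le C_F(N+\beta)$ for $F\in\mc C$. By It\^o's formula, under
any solution $F(\omega_t)$ is a semimartingale with drift $LF$ and
quadratic variation $\int_0^t|\nabla F|^2(\omega_s)\,ds$. The same
holds for unbounded smooth $\Phi$. It also holds, with drift
$(\partial_t+L)F$, if the $f_i$ depend smoothly on time, as one sees by
approximating them with polynomials in $t$ with coefficients in
$\mc D$. Below, $c$ and $C$ denote positive constants that may change
from line to line, and $\|\cdot\|_q$, $q<\infty$, is the norm of
$L^q(\mu)$.

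\section{The martingale problem}
\label{sec:mp}

In this section we prove Theorem~\ref{t:gen}. We regard both the drift
and the reservoir as first order perturbations of a system of absorbed
Brownian motions.

\subsection{Absorbed particles}
\label{sec:abs}

Let $p_t(x,z)$ be the Dirichlet heat kernel of $\frac12\Delta$ in $D$.
It is smooth up to the boundary for $t>0$, and
$|\nabla_xp_t(x,z)|\le Ct^{-(d+1)/2}e^{-c|x-z|^2/t}$ for $t\le1$, see
\cite[Chapter~IV, \S16]{LSU}. Since $p_t1$ decays exponentially, the
semigroup property gives
\begin{equation}
  \label{eq:hk}
  \sup_{x\in\bar D}\int_D|\nabla_xp_t(x,z)|\,dz\le c_0t^{-1/2},
  \qquad t>0.
\end{equation}
In particular $p_t1\le Ct^{-1/2}m$.

Let $P^0_t$ be the transition function on $\Omega$ of independent
Brownian motions absorbed at $\partial D$, and let
$R_\alpha:=\int_0^\infty e^{-\alpha t}P^0_t\,dt$. Then
$P^0_tN(\omega)\le Ct^{-1/2}\omega(m)$. For $F$ bounded and Borel and
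$x\in\bar D$,
\begin{equation}
  \label{eq:one}
  P^0_tF(\eta+\delta_x)=P^0_tF(\eta)+\int_Ddz\,p_t(x,z)
  \int P^0_t(\eta,d\zeta)\big[F(\zeta+\delta_z)-F(\zeta)\big].
\end{equation}
Set $\Lip(G):=\sup_{\eta,x}|\nabla_xG(\eta+\delta_x)|$, so that
$|BG|\le\beta\Lip(G)$. With $c_1:=2\sqrt\pi\,c_0$, we deduce from
\eqref{eq:hk} and \eqref{eq:one} that
\begin{equation}
  \label{eq:grad}
  \Lip(P^0_tF)\le2c_0t^{-1/2}\|F\|_\infty,\qquad
  \Lip(R_\alpha F)\le c_1\alpha^{-1/2}\|F\|_\infty.
\end{equation}
Formula \eqref{eq:one} also shows that $BP^0_t$ and $BR_\alpha$ are
finite signed kernels on $\{\beta<\infty\}$.

For $f\in\mc D$ with $0\le f<1$ let
$e_f(\omega):=\prod_{x\in\omega}(1-f(x))$. Then $e_f\in\mc C$,
$P^0_te_f=e_{p_tf}$, and $\partial_te_{p_tf}=L_0e_{p_tf}$ on finite
configurations. The functions $e_f$ with $f\in C_c^\infty(D)$ are
closed under products and generate the Borel $\sigma$-algebra. For
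such $f$, the function $p_tf(x)$ is smooth on $\real_+\times\bar D$
with bounded derivatives.

In the setting of Remark~\ref{re:free} we have
$Be_f=-\frac12e_f\int\lambda\,\partial_\nn f\,d\sigma$. It\^o's formula
for $e_{p_{t-s}f}(\omega_s)$ then gives
\begin{equation*}
  \bb E_\omega e_f(\omega_t)=e_{p_tf}(\omega)
  \exp\Big\{-\frac12\int_0^tds\int_{\partial D}
  \lambda\,\partial_\nn p_sf\,d\sigma\Big\}.
\end{equation*}
Since $\frac12\nn(y)\cdot\nabla_yp_s(y,x)\,ds\,\sigma(dy)$ is the law
of $(\tau,X_\tau)$ under $\mathbf P_x$, this proves the claim made
there.

We return to general coefficients. For $j\ge1$ define
\begin{equation*}
  T_j:=j\wedge\inf\Big\{t\colon
  \int_0^t\big[|\omega_s|+\beta(\omega_s)^2\big]ds\ge j\Big\}.
\end{equation*}
Under any solution $T_j\uparrow\infty$ a.s.

\begin{lemma}
  \label{lem:dyn}
  Let $\bb P$ be a solution starting from $\omega$ and let $T=T_j$.
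  For each $\alpha>0$ and each bounded Borel $F$,
  \begin{equation}
    \label{eq:dyn}
    \bb E\Big[\int_0^Te^{-\alpha t}F(\omega_t)\,dt
    +e^{-\alpha T}R_\alpha F(\omega_T)\Big]
    =R_\alpha F(\omega)
    +\bb E\int_0^Te^{-\alpha t}BR_\alpha F(\omega_t)\,dt.
  \end{equation}
\end{lemma}

\begin{proof}
  Let first $F=e_f$ with $f\in C_c^\infty(D)$. The process
  \begin{equation*}
    P^0_{t-s}F(\omega_s)-\int_0^sBP^0_{t-r}F(\omega_r)\,dr,
    \qquad s\in[0,t],
  \end{equation*}
  is a local martingale, and it is bounded up to time $T$. Therefore
  \begin{equation*}
    \bb E\big[F(\omega_t)\ind_{t\le T}
    +P^0_{t-T}F(\omega_T)\ind_{t>T}\big]
    =P^0_tF(\omega)+\bb E\int_0^{t\wedge T}BP^0_{t-r}F(\omega_r)\,dr.
  \end{equation*}
  Integration against $e^{-\alpha t}dt$ gives \eqref{eq:dyn}. By
  \eqref{eq:grad} and dominated convergence, \eqref{eq:dyn} is stable
  under bounded pointwise limits in $F$. The monotone class theorem
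  concludes the proof.
\end{proof}

\subsection{Bounded coefficients}

\begin{lemma}
  \label{lem:bd}
  Suppose $\beta\le k$, with $k\ge1$. There is a strong Feller
  transition function $P_t$ on $\Omega$ such that, from each
  $\omega\in\Omega$, the associated Markov process has a continuous
  modification that is a solution. If $F$ is bounded and Borel and
  $\alpha>0$, then $G:=\int_0^\infty e^{-\alpha t}P_tF\,dt$ satisfies
  \begin{equation}
    \label{eq:G}
    G=R_\alpha(F+BG),\qquad\|G\|_\infty\le\alpha^{-1}\|F\|_\infty,
    \qquad\Lip(G)\le C_\alpha\,k\,\|F\|_\infty,
  \end{equation}
  where $C_\alpha$ depends only on $\alpha$ and $D$.
\end{lemma}

\begin{proof}
  \emph{Step 1. The transition function.}
  The kernel $K_t:=BP^0_t$ has norm at most $2c_0kt^{-1/2}$. Define
  \begin{equation}
    \label{eq:dyson}
    P_t:=P^0_t+\sum_{j\ge1}\int_{0<s_1<\dots<s_j<t}
    P^0_{s_1}K_{s_2-s_1}\cdots K_{t-s_j}\,ds.
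  \end{equation}
  The $j$-th term has norm at most $(c_1k\sqrt t)^j/\Gamma(1+j/2)$.
  Hence the series converges, and
  \begin{equation}
    \label{eq:duh}
    P_t=P^0_t+\int_0^tP_sK_{t-s}\,ds.
  \end{equation}

  To see that $P_t$ is Markovian, let $B_\epsilon$, for small
  $\epsilon$, generate the following jumps. A particle $x\in\omega$
  with $\dist(x,\partial D)>\epsilon$ moves to $x+\epsilon b/|b|$ at
  rate $|b|/\epsilon$, where $b=b(x,\omega)$. A particle is added at
  $y+\epsilon\nn(y)$ at rate $a(y,\omega)\sigma(dy)/(2\epsilon)$. The
  total rate is at most $k/\epsilon$. Thus \eqref{eq:dyson}, with
  $K^\epsilon_t:=B_\epsilon P^0_t$ in place of $K_t$, is the
  transition function $P^\epsilon_t$ of absorbed Brownian motions
  interlaced with these jumps.

  Since $|B_\epsilon G|\le k\Lip(G)$, the kernels $K_t^\epsilon$ obey
  the same bound as $K_t$. By \eqref{eq:one} and the smoothness of
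  $p_t$, we have $K^\epsilon_t(\omega,\cdot)\to K_t(\omega,\cdot)$ in
  total variation for each $t$ and $\omega$. Dominated convergence in
  each term of the series gives
  $P^\epsilon_t(\omega,\cdot)\to P_t(\omega,\cdot)$ in total
  variation. So $P_t$ is a Markov transition function.

  By \eqref{eq:one}, for bounded $F$ the function $P^0_sF$ is
  Lipschitz in each particle, and
  $|P^0_sF(\eta+\zeta)-P^0_sF(\eta)|\le C_s\|F\|_\infty\zeta(m)$.
  Hence it is continuous on $\Omega$. The norm of $P_s-P^0_s$ vanishes
  as $s\downarrow0$, so $P_tF$ is the uniform limit of the continuous
  functions $P^0_sP_{t-s}F$.

  \smallskip\noindent
  \emph{Step 2. The martingale problem.}
  By \eqref{eq:one}, $|K_t(N\wedge j)|\le c_0kt^{-1/2}$ for every $j$.
  Then \eqref{eq:duh} yields
  \begin{equation*}
    P_tN(\omega)\le Ct^{-1/2}\omega(m)+2c_0k\sqrt t.
  \end{equation*}
  Let $F\in\mc C$. We have $P^0_rF=F+\int_0^rP^0_uL_0F\,du$, by It\^o's
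  formula for finite configurations and by dominated convergence in
  general. On finite configurations this gives
  $K_rF=BF+\int_0^rK_uL_0F\,du$, where
  $|K_uL_0F|\le Cu^{-1/2}(1+N)$ by \eqref{eq:one}. We insert both
  identities in \eqref{eq:duh}. The bounds just obtained justify
  Fubini's theorem and the use of \eqref{eq:duh} for $L_0F$, and we
  get
  \begin{equation*}
    P_tF=F+\int_0^tP_sLF\,ds.
  \end{equation*}
  Lemma~\ref{lem:reg} now provides the continuous modification.

  \smallskip\noindent
  \emph{Step 3. The resolvent.}
  The bound on $\|G\|_\infty$ follows from Step~1. Set
  $\alpha':=\alpha+4c_1^2k^2$, so that $BR_{\alpha'}$ has norm at most
  $1/2$. The Laplace transform of \eqref{eq:dyson} at $\alpha'$ is
  $R_{\alpha'}(I-BR_{\alpha'})^{-1}$. The resolvent identity for $P_t$
  thus gives
  \begin{equation*}
    G=R_{\alpha'}F',\qquad
    F':=(I-BR_{\alpha'})^{-1}\big(F+(\alpha'-\alpha)G\big).
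  \end{equation*}
  Here $\|F'\|_\infty\le2\alpha'\|F\|_\infty/\alpha$, so
  \eqref{eq:grad} gives
  $\Lip(G)\le2c_1\sqrt{\alpha'}\,\|F\|_\infty/\alpha$. Finally
  $F'=F+(\alpha'-\alpha)G+BG$, and the resolvent identity for $P^0_t$
  yields $G=R_\alpha(F+BG)$.
\end{proof}

\subsection{Uniqueness}
\label{sec:un}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
  In view of Lemma~\ref{lem:bd} it suffices to prove (i). Fix
  $\alpha>0$ and a Borel function $F$ with $|F|\le1$. Let
  $B_k:=\ind_{\beta\le k}B$, and let $G_k$ be the function of
  Lemma~\ref{lem:bd} for the corresponding truncated coefficients.
  Because the last bound in \eqref{eq:G} is linear in $k$,
  \begin{equation}
    \label{eq:err}
    |(B-B_k)G_k|\le C_\alpha\,k\,\beta\,\ind_{\beta>k}
    \le C_\alpha\,\beta^2\,\ind_{\beta>k}.
  \end{equation}
  Let $\bb P$ be a solution from $\omega$ and $T=T_j$.
  Lemma~\ref{lem:dyn}, applied to $F+B_kG_k$, gives
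  \begin{equation*}
    \bb E\Big[\int_0^Te^{-\alpha t}F(\omega_t)\,dt
    +e^{-\alpha T}G_k(\omega_T)\Big]
    =G_k(\omega)+\bb E\int_0^Te^{-\alpha t}(B-B_k)G_k(\omega_t)\,dt.
  \end{equation*}
  Consequently
  \begin{equation*}
    \Big|G_k(\omega)-\bb E\int_0^\infty e^{-\alpha t}F(\omega_t)\,dt\Big|
    \le\frac2\alpha\,\bb Ee^{-\alpha T_j}
    +C_\alpha\,\bb E\int_0^{T_j}(\beta^2\ind_{\beta>k})(\omega_t)\,dt.
  \end{equation*}
  Letting first $k\to\infty$ and then $j\to\infty$ we obtain
  \begin{equation}
    \label{eq:lim}
    \bb E\int_0^\infty e^{-\alpha t}F(\omega_t)\,dt
    =\lim_{k\to\infty}G_k(\omega).
  \end{equation}
  The right hand side does not depend on $\bb P$. Taking $F$
  continuous and inverting the Laplace transform, we see that the law
  of $\omega_t$ is a Borel function of $\omega$ alone.

  The rest is the usual argument of \cite[Sections~6.1 and~6.2]{SV}.
  By using $f\in\mc D_0$ and the times $T_j$, the property of being a
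  solution is expressed by countably many conditions. Hence the
  solutions form a Borel set. For the same reason, given the past up
  to a bounded stopping time $T$, the conditional law of
  $\omega_{T+\cdot}$ is a.s.\ a solution from $\omega_T$. Induction on
  the number of times shows that the finite dimensional distributions
  are determined by the starting point, which is uniqueness. The map
  sending a solution with deterministic initial datum to that datum is
  then Borel and injective. By the Lusin--Souslin theorem $\Omega_*$
  and $\omega\mapsto\bb P_\omega$ are Borel. The strong Markov
  property follows. Finally $\omega_T\in\Omega_*$ a.s.\ for every
  bounded stopping time, so by the optional section theorem the paths
  a.s.\ never leave $\Omega_*$.
\end{proof}

\section{Existence for stable potentials}
\label{sec:ex}

From now on we assume (A1)--(A3), and $a,b$ are given by
\eqref{eq:ab}. We first solve an auxiliary problem, with the same $a$
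and with drift $\bar b:=b+\frac12\nabla g$. Objects that refer to it
carry a bar. Thus
\begin{equation*}
  \bar L=L+\tfrac12\partial_g,\qquad
  \partial_gF:=\sum_{x\in\omega}\nabla g(x)\cdot\nabla_xF.
\end{equation*}
Set $\Theta:=1+N^2+\beta^2$, and note that
$N+\bar\beta+\bar\beta^2\le C\Theta$.

\subsection{A reversible dynamics}

For $h\colon D^n\to\real$ let $\omega^{(n)}(h)$ be the sum of $h$ over
the ordered $n$-tuples of distinct particles of $\omega$. For $n=0$,
$h$ is a constant and $\omega^{(0)}(h)=h$. The definition of $\ell$
gives, for $h,F\ge0$,
\begin{equation}
  \label{eq:mecke}
  \int\omega^{(n)}(h)\,F(\omega)\,\ell(d\omega)
  =\int_{D^n}dz\,h(z)\int F\Big(\eta+\sum_i\delta_{z_i}\Big)\ell(d\eta).
\end{equation}
In the same way one gets the Georgii--Nguyen--Zessin identity
\begin{equation}
  \label{eq:gnz}
  \int\sum_{x\in\omega}h(x,\omega-\delta_x)\,\mu(d\omega)
  =\int\mu(d\omega)\int_Dh(x,\omega)\,e^{g(x)-W(x,\omega)}\,dx.
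\end{equation}

\begin{lemma}
  \label{lem:mom}
  Let $n\ge0$ and $\sum_{i=1}^n\delta_{x_i}\in\Omega_H$. There are
  balls $U_i\subset\subset D$ centered at $x_i$, and a constant $C$,
  such that for each $h\ge0$ supported in $\prod_iU_i$
  \begin{equation*}
    \int\omega^{(n)}(h)\,\Theta(\omega)\,\mu(d\omega)\le C\int h(z)\,dz.
  \end{equation*}
  In particular $\mu(\Theta)<\infty$.
\end{lemma}

\begin{proof}
  By (A1) and the continuity of $e^{-\phi}$, we have
  $\phi\ge-2\kappa$ on $\bar D-\bar D$. Hence $a\le Ce^{2\kappa N}$ on
  $\Omega_H$. Moreover, for any two particles $x,z$ of $\omega$,
  \begin{equation*}
    H(\omega)=\phi(x-z)+W(x,\omega-\delta_x-\delta_z)+H(\omega-\delta_x)
    \ge\phi(x-z)-3\kappa|\omega|.
  \end{equation*}
  With $w:=|\nabla\phi|^2e^{-\phi}$, the Cauchy--Schwarz inequality
  then gives, on $\Omega_H$,
  \begin{equation*}
    \Theta(\omega)\,e^{\omega(g)-H(\omega)}
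    \le Ce^{C|\omega|}\Big(1+\sum_{\{x,z\}\subset\omega}w(x-z)\Big).
  \end{equation*}
  Choose the balls so small that $w$ is bounded on $U_i-U_j$ for
  $i\ne j$, and apply \eqref{eq:mecke}. The pairs formed by two of the
  $z_i$ give bounded terms. Every other pair contains a particle of
  $\eta$, and $w$ is locally integrable. The configurations $\eta$
  with $j$ particles therefore contribute at most $C^{j+1}/j!$,
  uniformly in $z$.
\end{proof}

For $F,G\in\mc C$ set
$\mc E(F,G):=\frac12\mu(\nabla F\cdot\nabla G)$ and
$\mc E(F):=\mc E(F,F)$. By (A2), $e^{-\phi}$ is the limit in
$W^{1,1}_{\rm loc}$ of the locally Lipschitz functions
$(e^{-\phi}-\epsilon)^+$. So $e^{g-W(\cdot,\omega)}$ belongs to
$W^{1,1}(D)\cap C(\bar D)$, with boundary value $a(\cdot,\omega)$. We
rewrite $\mc E$ by \eqref{eq:gnz} and integrate by parts in $x$. Since
$G(\omega+\delta_y)=G(\omega)$ for $y\in\partial D$, the boundary term
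is the reservoir term of $\bar L$. The bulk term is transformed back
by \eqref{eq:gnz}. The result is
\begin{equation}
  \label{eq:ibp}
  \mc E(F,G)=-\mu(G\,\bar LF),\qquad F,G\in\mc C.
\end{equation}
By Lemma~\ref{lem:mom}, $\bar LF\in L^2(\mu)$, so $\mc E$ is closable.
We denote by $\mc V$ the domain of the closure, with norm
$\|F\|_{\mc V}^2:=\mc E(F)+\|F\|_2^2$. The gradient extends to $\mc V$
by continuity.

\begin{lemma}
  \label{lem:sym}
  The auxiliary problem has a stationary and reversible solution
  $\bP_\mu$ with marginal $\mu$. Its transition function $\bar P_t$
  acts on $L^2(\mu)$ as the semigroup of $(\mc E,\mc V)$. If
  $\mu(S)>0$ and $t>0$, then $\bar P_t\ind_S>0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
  By the chain rule $(\mc E,\mc C)$ is Markovian, so its closure is a
  Dirichlet form \cite[Theorem~3.1.1]{FOT}. Its semigroup preserves
  the constants, and by \eqref{eq:ibp} its generator extends
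  $(\bar L,\mc C)$. Kolmogorov's theorem gives a stationary reversible
  Markov process with this semigroup, and Lemma~\ref{lem:reg} applies
  to it. Conditioning on $\omega_0$ and using Theorem~\ref{t:gen}, we
  identify the semigroup with $\bar P_t$.

  A positivity preserving self-adjoint semigroup whose top eigenvalue
  is simple, with a strictly positive eigenfunction, is positivity
  improving \cite[Theorem~XIII.44]{RS}. It thus remains to show that
  $\mc E(F)=0$ forces $F$ to be constant. Fix a unit vector $e$. Let
  $\omega^s$ be obtained by moving all the particles of $\omega$ with
  velocity $e$ for a time $s$, and deleting those that reach
  $\partial D$. For $F\in\mc C$ and finite $\omega$,
  \begin{equation*}
    |F(\omega)-F(0)|\le\int_0^{\diam D}
    \big(N^{1/2}|\nabla F|\big)(\omega^s)\,ds.
  \end{equation*}
  The image of $\ell$ under $\omega\mapsto\omega^s$ is at most
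  $e^{|D|}\ell$. Let $S_j$ be the set of configurations with at most
  $j$ particles and all pair energies at most $j$. It is stable under
  these maps, and on it $d\mu/d\ell$ lies between two positive
  constants. Hence
  \begin{equation*}
    \mu\big(|F-F(0)|^2\ind_{S_j}\big)\le C_j\,\mc E(F).
  \end{equation*}
  This extends to $\mc V$ because $0$ is an atom of $\mu$. Since
  $S_j\uparrow\Omega_H$, the claim follows.
\end{proof}

\subsection{Prescribed initial data}

Lemma~\ref{lem:sym} gives a solution from almost every configuration.
We next remove the exceptional set.

\begin{lemma}
  \label{lem:all}
  Let $\omega=\sum_{i=1}^n\delta_{x_i}\in\Omega_H$. The auxiliary
  problem has a solution $\bP_\omega$ from $\omega$. Under it
  $\int_0^t\Theta(\omega_s)\,ds<\infty$ a.s., and
  $\bar P_t(\omega,\cdot)\ll\mu$, for each $t>0$. Furthermore there
  are a constant $C$ and functions $\psi_t\ge0$ with
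  $\|\psi_t\|_2\le Ct^{-nd/2}$ such that, for $t\in(0,1]$ and Borel
  sets $S$,
  \begin{equation}
    \label{eq:short}
    \bE_\omega\Big[1\wedge\int_0^t\Theta(\omega_s)\,ds\Big]\le C\sqrt t,
    \qquad
    \bar P_t(\omega,S)\le C\sqrt t+C\mu(\psi_t\ind_S).
  \end{equation}
\end{lemma}

\begin{proof}
  \emph{Step 1. An approximate density.}
  Let $U_i$ be as in Lemma~\ref{lem:mom}. Choose
  $\chi_i\in C_c^\infty(U_i)$ with values in $[0,1]$ and equal to one
  near $x_i$. Set
  \begin{equation*}
    u^i_t(z):=\chi_i(z)\,\frac{e^{-|z-x_i|^2/(2t)}}{(2\pi t)^{d/2}},
    \qquad
    \psi_t(\eta):=1+\eta^{(n)}(u^1_t\otimes\dots\otimes u^n_t).
  \end{equation*}
  The bound on $\|\psi_t\|_2$ follows from
  $\psi_t\le1+t^{-nd/2}N^n$. The function $\psi_t$ is a polynomial in
  the variables $\eta(\prod_{i\in I}u_t^i)$,
  $\emptyset\ne I\subset\{1,\dots,n\}$, so It\^o's formula applies to
  it. The reservoir term of $\bar L\psi_t$ vanishes because the
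  $u^i_t$ have compact support. For $t\le2$, the norms in $L^1(D)$ of
  $u^i_t$ and of $(\frac12\Delta-\partial_t)u^i_t$ are bounded, and
  that of $\nabla u^i_t$ is at most $Ct^{-1/2}$. Define
  $V_t:=|(\bar L-\partial_t)\psi_t|/\psi_t$. Since
  $|\bar b(x,\eta)|\le C\Theta(\eta)$ for $x\in\eta$,
  Lemma~\ref{lem:mom} gives
  \begin{equation}
    \label{eq:psi}
    \mu(\psi_t\Theta)\le C,\qquad\mu(\psi_tV_t)\le Ct^{-1/2},
    \qquad t\in(0,2].
  \end{equation}

  \smallskip\noindent
  \emph{Step 2. Uniform estimates.}
  As $\delta\downarrow0$, the measure $(\psi_\delta-1)\ind_{N=n}\,\mu$
  converges weakly to $\Xi^{-1}e^{\omega(g)-H(\omega)}\delta_\omega$,
  which is not zero. Let $\nu_\delta$ be its normalization. Let
  $\bb Q_\delta\ll\bP_\mu$ be the solution with initial law
  $\nu_\delta$; we use the same symbol for its expectation. For small
  $\delta$ we have $\nu_\delta\le C\psi_\delta\mu$.

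  Fix $t\le1$. By the definition of $V$, the process
  \begin{equation*}
    Y_s:=\psi_{t+\delta-s}(\omega_s)
    \exp\Big\{-\int_0^sV_{t+\delta-r}(\omega_r)\,dr\Big\},
    \qquad s\in[0,t],
  \end{equation*}
  is a nonnegative local supermartingale under $\bP_\mu$. Hence
  $\bE_\mu[G(\omega_0)Y_t]\le\mu(G\psi_{t+\delta})$ for Borel $G\ge0$.
  We reverse time in this inequality. With
  $I_t:=\int_0^tV_{s+\delta}(\omega_s)\,ds$, we obtain
  \begin{equation}
    \label{eq:dom}
    \bb Q_\delta\big[e^{-I_t}G(\omega_t)\big]
    \le C\,\bE_\mu\big[\psi_\delta(\omega_0)e^{-I_t}G(\omega_t)\big]
    \le C\mu(\psi_{t+\delta}G).
  \end{equation}
  By \eqref{eq:psi} and stationarity, $I_t$ is a.s.\ finite. By
  \eqref{eq:psi} and \eqref{eq:dom},
  \begin{equation*}
    \bb Q_\delta\big[1-e^{-I_t}\big]
    =\int_0^t\bb Q_\delta\big[e^{-I_s}V_{s+\delta}(\omega_s)\big]ds
    \le C\sqrt t.
  \end{equation*}
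  Moreover
  \begin{equation*}
    1\wedge\int_0^t\Theta(\omega_s)\,ds
    \le1-e^{-I_t}+\int_0^te^{-I_s}\Theta(\omega_s)\,ds.
  \end{equation*}
  Using \eqref{eq:psi} and \eqref{eq:dom} again we conclude that,
  uniformly in $\delta$,
  \begin{equation}
    \label{eq:sd}
    \bb Q_\delta\Big[1\wedge\int_0^t\Theta(\omega_s)\,ds\Big]\le C\sqrt t,
    \qquad
    \bb Q_\delta(\omega_t\in S)\le C\sqrt t+C\mu(\psi_{t+\delta}\ind_S).
  \end{equation}
  The second bound also holds with $\ind_S$ replaced by any Borel
  function with values in $[0,1]$.

  \smallskip\noindent
  \emph{Step 3. The limit at positive times.}
  Let $t>0$ and $0<s<t\wedge1$. We apply the last bound, at time $s$,
  to $\bar P_{t-s}\ind_S$. As $\bar P_{t-s}$ is a contraction of
  $L^2(\mu)$,
  \begin{equation*}
    \bb Q_\delta(\omega_t\in S)\le C\sqrt s+Cs^{-nd/2}\mu(S)^{1/2}.
  \end{equation*}
  Since $s$ is arbitrary, the densities of $\omega_t$ under
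  $\bb Q_\delta$ are uniformly integrable. By the Dunford--Pettis
  theorem there is a sequence $\delta\downarrow0$ along which they
  converge weakly in $L^1(\mu)$ for all $t=1/j$. By the Markov
  property, the law of $(\omega_t)_{t\ge1/j}$ then converges on every
  Borel set. The limit is a solution on $[1/j,\infty)$, absolutely
  continuous with respect to the stationary one. These limits are
  consistent, and define a probability $\bb Q$ on
  $C((0,\infty);\Omega)$.

  The bounds \eqref{eq:short} for $\bb Q$ follow from \eqref{eq:sd}.
  For the first we use monotone convergence in $j$, and for the second
  the convergence $\psi_{t+\delta}\to\psi_t$ in $L^1(\mu)$. The first
  bound shows that $\Theta(\omega_s)$ is a.s.\ integrable near zero.
  It is a.s.\ integrable on compact subsets of $(0,\infty)$ by
  absolute continuity.

  \smallskip\noindent
  \emph{Conclusion.}
  Let $f\in\mc D$. Under $\bb Q_\delta$, the total variation of the
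  drift of $\omega_s(f)$ on $[0,t]$ and its quadratic variation are at
  most $C_f\int_0^t\Theta(\omega_s)\,ds$. We stop when this integral
  reaches one, and use Doob's inequality and \eqref{eq:sd} to get
  \begin{equation*}
    \bb Q_\delta\Big(\sup_{s\le t}|\omega_s(f)-\omega_0(f)|>\epsilon\Big)
    \le C_{f,\epsilon}\sqrt t.
  \end{equation*}
  Since $\nu_\delta\to\delta_\omega$, it follows that
  \begin{equation*}
    \bb Q\Big(\sup_{0<s\le t}|\omega_s(f)-\omega(f)|>2\epsilon\Big)
    \le C_{f,\epsilon}\sqrt t.
  \end{equation*}
  Taking $f\in\mc D_0$, we see that $\omega_s\to\omega$ in $\Omega$ as
  $s\downarrow0$, $\bb Q$-a.s. So $\bb Q$ defines a probability
  $\bP_\omega$ on $C(\real_+;\Omega)$. For each $s>0$ the process
  $\bar M^f_t-\bar M^f_s$, $t\ge s$, is a local martingale with the
  required quadratic variation. After stopping at the times
  $\bar T_j$ these martingales have moments bounded uniformly in $s$.
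  We can then let $s\downarrow0$, and $\bP_\omega$ is a solution.
\end{proof}

\subsection{Removal of the auxiliary field}
\label{sec:gir}

Under any solution of the auxiliary problem there is a continuous
local martingale $M$, with $M_0=0$, such that
\begin{equation}
  \label{eq:M}
  \langle M,\bar M^f\rangle_t
  =-\frac12\int_0^t\omega_s(\nabla g\cdot\nabla f)\,ds,\qquad
  \langle M\rangle_t=\frac14\int_0^t\omega_s(|\nabla g|^2)\,ds.
\end{equation}
Indeed, write $\mc D_0=\{f_1,f_2,\dots\}$. If $\eta$ is finite, the
fields $\nabla f_i$ span the finite dimensional space
$L^2(\eta;\real^d)$. So there are Borel functions $h_i$, with only
finitely many $h_i(\eta)$ nonzero, such that
$-\frac12\nabla g=\sum_ih_i(\eta)\nabla f_i$ at the points of $\eta$.
Let $E_j$ be the set of finite $\eta$ such that $|h_i(\eta)|\le j$ for
$i\le j$ and $h_i(\eta)=0$ for $i>j$. Consider the local martingales
\begin{equation*}
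  \sum_{i\le j}\int_0^t(h_i\ind_{E_j})(\omega_s)\,d\bar M^{f_i}_s.
\end{equation*}
The difference between those of indices $j<j'$ has quadratic variation
at most $C\int_0^t(N\ind_{E_j^c})(\omega_s)\,ds$. They therefore
converge in probability, locally uniformly in time, and the limit
satisfies \eqref{eq:M}. We set
$Z_t:=\exp\{M_t-\frac12\langle M\rangle_t\}$.

\begin{proof}[Proof of Theorem~\ref{t:mt}]
  By Jensen's inequality and stationarity,
  \begin{equation*}
    \bE_\mu e^{\langle M\rangle_t/2}\le\mu(e^{CtN})<\infty.
  \end{equation*}
  Novikov's criterion shows that $Z$ is a $\bP_\mu$-martingale. Thus
  $\bE_\eta Z_t=1$ for $\mu$-a.e.\ $\eta$.

  Let $\omega\in\Omega_H$. Since $\bar P_s(\omega,\cdot)\ll\mu$, the
  Markov property gives $\bE_\omega Z_{s+t}=\bE_\omega Z_s$ for
  $s,t>0$. This common value is at most one. By Fatou's lemma as
  $s\downarrow0$, it is at least one. Hence $Z$ is a
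  $\bP_\omega$-martingale. Define $\bb P_\omega$ by
  $d\bb P_\omega=Z_t\,d\bP_\omega$ on the $\sigma$-algebra generated
  by the path up to time $t$. By Girsanov's theorem and \eqref{eq:M},
  it satisfies \eqref{eq:mp} with the coefficients \eqref{eq:ab}. It
  satisfies \eqref{eq:int} by Lemma~\ref{lem:all}. Therefore
  $\Omega_H\subset\Omega_*$, and Theorem~\ref{t:gen} gives all the
  assertions except the last.

  For $\omega\in\Omega_H$, the measures $P_t(\omega,\cdot)$ and
  $\bar P_t(\omega,\cdot)$ are equivalent because $Z_t>0$. Writing
  $\bar P_t=\bar P_{t/2}\bar P_{t/2}$, we see from
  Lemmata~\ref{lem:sym} and~\ref{lem:all} that the latter is
  equivalent to $\mu$. If $\omega\in\Omega_*$, then
  $P_s(\omega,\Omega_H)=1$ for a.e.\ $s$ by \eqref{eq:int}, and we
  conclude by the Markov property.
\end{proof}

We record one more estimate. We have
$(1-Z_t)^+\le1\wedge(|M_t|+\frac12\langle M\rangle_t)$. Stopping when
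$\langle M\rangle$ reaches one and using \eqref{eq:short}, we get
$\bE_\omega|Z_t-1|=2\bE_\omega(1-Z_t)^+\le Ct^{1/4}$. Hence, for
$\omega\in\Omega_H$,
\begin{equation}
  \label{eq:short2}
  P_t(\omega,S)\le C_\omega t^{1/4}+C_\omega\,\mu(\psi_t\ind_S),
  \qquad t\in(0,1].
\end{equation}

\section{The stationary state}
\label{sec:st}

\subsection{Uniqueness and reversibility}

\begin{proof}[Proof of Proposition~\ref{t:rev}]
  Doob's theorem states that a Markov kernel with mutually equivalent
  transition probabilities has at most one invariant probability, and
  that this attracts every initial point in total variation, see
  \cite{KS}. We apply it to $P_1$ and note that the distance from a
  stationary distribution decreases in time. This proves the first two
  claims. If $\lambda$ is constant then $\nabla g=0$, and $\mu$ is
  reversible by Lemma~\ref{lem:sym}.

  Conversely, let $\pi$ be reversible. By Theorem~\ref{t:mt},
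  $\pi=e^h\mu$ for a real function $h$. Let $r_t$ be the time reversal
  on $[0,t]$, and write $\Delta_tF:=F(\omega_t)-F(\omega_0)$. Both
  $\bP_\mu$ and $\bb P_\pi=e^{h(\omega_0)}Z_t\,\bP_\mu$ are invariant
  under $r_t$, and so is $\langle M\rangle_t$. Therefore
  \begin{equation}
    \label{eq:fb}
    \Delta_th=M_t-M_t\circ r_t\qquad\bP_\mu\text{-a.s.}
  \end{equation}
  By \eqref{eq:M} and the Burkholder--Davis--Gundy inequality, $M_t$
  is $O(\sqrt t)$ in $L^4(\bP_\mu)$. Set $K:=(1+e^{-h})^{-1}$. Then
  $\bE_\mu(\Delta_tK)^2\le Ct$, so $K\in\mc V$ by the spectral
  theorem.

  Let $F\in\mc C$ and let $G$ be bounded and Borel. We claim that
  \begin{equation}
    \label{eq:cov}
    \lim_{t\downarrow0}\frac1t\,
    \bE_\mu\big[G(\omega_0)\,\Delta_tK\,\Delta_tF\big]
    =\mu(G\,\nabla K\cdot\nabla F).
  \end{equation}
  For a function of $\mc C$ in place of $K$, this holds because the
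  increments differ from their martingale parts by $O(t)$ in $L^2$.
  It extends to $\mc V$ by the bound
  $\bE_\mu(\Delta_tK)^2\le2t\,\mc E(K)$.

  We compute the same limit from \eqref{eq:fb}. Set $G':=GK(1-K)$. By
  Taylor's formula, and then by time reversal, the expectation in
  \eqref{eq:cov} equals
  \begin{equation*}
    \bE_\mu\big[G'(\omega_0)\,\Delta_th\,\Delta_tF\big]+O(t^{3/2})
    =\bE_\mu\big[(G'(\omega_0)+G'(\omega_t))\,M_t\,\Delta_tF\big]
    +O(t^{3/2}).
  \end{equation*}
  Since $\Delta_tG'\to0$ in $L^4(\bP_\mu)$, formula \eqref{eq:M} shows
  that the limit is $-\mu(G'\partial_gF)$.

  We now restrict to configurations with one particle. The map
  $F\mapsto F(\delta_\cdot)-F(0)$ sends $\mc C$ into $H^1_0(D)$ and is
  continuous for the norm of $\mc V$. Hence $K_1(x):=K(\delta_x)$
  belongs to $H^1(D)$, and its trace is the constant $K(0)\in(0,1)$.
  As $F$ and $G$ are arbitrary, the two expressions of the limit give
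  $\nabla K_1=-K_1(1-K_1)\nabla g$. Consequently the function
  \begin{equation*}
    \frac{K_1e^g}{1-K_1+K_1e^g}
  \end{equation*}
  has zero gradient, and so it is constant on $D$. Taking its trace we
  find that $\lambda$ is constant.
\end{proof}

\subsection{A virial estimate}

\begin{lemma}
  \label{lem:vir}
  Assume {\rm(R)} or {\rm(LJ)}. For each $\epsilon>0$ there is
  $C_\epsilon$ such that
  \begin{equation}
    \label{eq:sp}
    \mu(NF^2)\le\epsilon\,\mc E(F)+C_\epsilon\,\mu(F^2),
    \qquad F\in\mc V.
  \end{equation}
  Moreover, the embedding of $\mc V$ in $L^2(\mu)$ is compact.
\end{lemma}

\begin{proof}
  Let $E_{n,\delta}$ be the set of configurations with at most $n$
  particles, two of which are within distance $\delta$. Together with
  \eqref{eq:sp} we prove that, for small $\delta$,
  \begin{equation}
    \label{eq:col}
    \mu(F^2\ind_{E_{n,\delta}})\le C_n\,\delta\,\|F\|_{\mc V}^2.
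  \end{equation}
  These two bounds imply the compactness. Indeed, they show that the
  unit ball of $\mc V$ has uniformly small $L^2$ mass on
  $\{N>n\}\cup E_{n,\delta}$, if $n$ is large and then $\delta$ is
  small. On $\{N\le n\}\setminus E_{n,\delta/2}$ the density
  $d\mu/d\ell$ lies between two positive constants. After a cutoff,
  Rellich's theorem applies in each $D^j$, $j\le n$.

  It suffices to prove the two bounds for $F\in\mc C$.

  \smallskip\noindent
  \emph{Step 1. Integration by parts.}
  Let $v(x,\omega)$ be a bounded vector field, smooth in $x$ and with
  bounded divergence. Set
  \begin{equation*}
    A(\omega):=\int_{\partial D}a(y,\omega)\,\sigma(dy),\qquad
    \Psi(\omega):=\sum_{x\in\omega}
    (\dive v-v\cdot\nabla W)(x,\omega-\delta_x),
  \end{equation*}
  where the derivatives act on the first argument. Apply the
  divergence theorem to
  $x\mapsto F(\omega+\delta_x)^2e^{g(x)-W(x,\omega)}v(x,\omega)$,
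  integrate with respect to $\mu$, and use \eqref{eq:gnz}. The
  boundary term is at most $\|v\|_\infty\,\mu(AF^2)$. The terms with
  $\nabla g$ and $\nabla F$ are at most
  $C\mu(NF^2+N^{1/2}|F||\nabla F|)$. Hence
  \begin{equation}
    \label{eq:vir}
    \mu(\Psi F^2)\le C\big[\mc E(F)+\mu\big((N+A)F^2\big)\big],
  \end{equation}
  where $C$ depends on $v$ only through $\|v\|_\infty$.

  \smallskip\noindent
  \emph{Step 2. Case \rm(R).}
  Here $A$ is bounded. For $\delta<r_0$ take
  \begin{equation*}
    v(x,\omega):=x+\frac1{|\omega|+1}\sum_{z\in\omega}\xi(x-z),
    \qquad\xi(x):=\frac x{\sqrt{\delta^2+|x|^2}}.
  \end{equation*}
  This field is bounded uniformly in $\delta$. The field $\xi$ is the
  gradient of a convex function, and
  $\dive\xi(x)\ge(4\delta)^{-1}\ind_{|x|\le\delta}$. As $\xi(0)=0$,
  for $x\in\omega$ we have $v(x,\omega-\delta_x)=v_\omega(x)$, where
  $v_\omega(x):=x+N^{-1}\sum_{z\in\omega}\xi(x-z)$. By convexity,
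  $(v_\omega(x)-v_\omega(z))\cdot(x-z)\ge|x-z|^2$. Since
  $\varphi'\le0$ we obtain, $\mu$-a.e.,
  \begin{equation}
    \label{eq:Psi}
    \Psi(\omega)\ge\sum_{\{x,z\}\subset\omega}
    \Big[|x-z|\,\big|\varphi'(|x-z|)\big|
    +\frac{\ind_{|x-z|\le\delta}}{2N\delta}\Big].
  \end{equation}
  The function $r|\varphi'(r)|$ has a positive minimum on
  $[\delta,r_0]$. So, if $N$ exceeds some $n(\delta)$, every pair at
  distance at most $r_0$ contributes at least $1/(2N\delta)$. By the
  pigeonhole principle, for $N$ large there are at least $cN^2$ such
  pairs, with $c$ independent of $\delta$. Enlarging $n(\delta)$, we
  get $\Psi\ge cN/\delta$ on $\{N\ge n(\delta)\}$. Since $\Psi\ge0$,
  \eqref{eq:vir} gives
  \begin{equation*}
    \mu(NF^2)\le n(\delta)\,\mu(F^2)
    +C\delta\big[\|F\|_{\mc V}^2+\mu(NF^2)\big].
  \end{equation*}
  Taking $\delta$ small proves \eqref{eq:sp}. The right hand side of
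  \eqref{eq:vir} is then at most $C\|F\|_{\mc V}^2$, and
  \eqref{eq:col} follows from \eqref{eq:Psi}.

  \smallskip\noindent
  \emph{Step 3. The boundary term in case \rm(LJ).}
  On bounded sets, $\phi(x)$ and $-x\cdot\nabla\phi(x)$ are at least
  $c|x|^{-\gamma}-C$, and $|\nabla\phi(x)|\le C|x|^{-\gamma-1}$, for
  a.e.\ $x$. We claim that
  \begin{equation}
    \label{eq:tr}
    \mu(AF^2)\le C\big[\|F\|_{\mc V}^2+\mu(N^2F^2)\big].
  \end{equation}
  Let $|\omega|=N\ge1$, $x\in\bar D$ and $W(x,\omega)\le1$. Then
  $\sum_{z\in\omega}|x-z|^{-\gamma}\le CN$, and therefore
  \begin{equation}
    \label{eq:sep}
    \min_{z\in\omega}|x-z|\ge cN^{-1/\gamma},\qquad
    \sum_{z\in\omega}|x-z|^{-\gamma-1}\le CN^{1+1/\gamma}.
  \end{equation}
  Hence $W(\cdot,\omega)$ changes by at most one in the ball around
  $x$ of radius $s_N:=c'N^{-1-1/\gamma}$, if $c'$ is small. We also
  take $c'\le1$ smaller than the width of a tubular neighborhood of
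  $\partial D$.

  The points $y\in\partial D$ with $W(y,\omega)\ge0$ give a bounded
  contribution to $A$. For the others we use
  \begin{equation*}
    F(\omega)^2\le\int_0^{s_N}
    \Big[\frac2{s_N}F^2+|\nabla_xF|^2\Big](\omega+\delta_x)
    \Big|_{x=y+s\nn(y)}\,ds.
  \end{equation*}
  Along this segment $W(x,\omega)\le1$ and
  $a(y,\omega)\le Ce^{g(x)-W(x,\omega)}$. We integrate over $y$ and
  $\omega$ and use \eqref{eq:gnz} to get
  \begin{equation*}
    \mu(AF^2)\le C\|F\|_{\mc V}^2+C\mu\big(N^{1+1/\gamma}N'F^2\big).
  \end{equation*}
  Here $N'(\omega)$ is the number of $x\in\omega$ with
  $W(x,\omega-\delta_x)\le1$ and
  $\dist(x,\partial D)\le CN^{-1/\gamma}$. By \eqref{eq:sep} these
  points are $cN^{-1/\gamma}$-separated, so
  $N'\le CN^{(d-1)/\gamma}$. Since $\gamma>d$, the claim follows.

  \smallskip\noindent
  \emph{Step 4. Case \rm(LJ).}
  Let $\Sigma(\omega):=\sum_{\{x,z\}\subset\omega}|x-z|^{-\gamma}$.
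  For $N\ge2$ we can cover $D$ by at most $N/2$ cubes of side
  $CN^{-1/d}$. At least $N/2$ pairs then share a cube, so
  $\Sigma\ge cN^{1+\gamma/d}$. In particular
  $N^2\le\epsilon\Sigma+C_\epsilon$ for each $\epsilon>0$. The choice
  $v=x$ gives $\Psi\ge c\Sigma-CN^2$. From \eqref{eq:vir} and
  \eqref{eq:tr} we deduce
  \begin{equation*}
    \mu(\Sigma F^2)\le C\big[\|F\|_{\mc V}^2+\mu(N^2F^2)\big]<\infty.
  \end{equation*}
  The last term can be absorbed in the left hand side, and so
  $\mu(\Sigma F^2)\le C\|F\|_{\mc V}^2$. This implies both
  \eqref{eq:sp} and \eqref{eq:col}.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem~\ref{t:ness}]
  \emph{Step 1. Compactness of $P_t$.}
  By \eqref{eq:ibp}, for $F,G\in\mc C$,
  \begin{equation*}
    \mc A(F,G):=-\mu(G\,LF)=\mc E(F,G)+\tfrac12\mu(G\,\partial_gF).
  \end{equation*}
  The last term is at most $C\mc E(F)^{1/2}\mu(NG^2)^{1/2}$ in
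  absolute value. By \eqref{eq:sp}, $\mc A$ extends to a bounded form
  on $\mc V$, and for all large $\alpha$
  \begin{equation}
    \label{eq:coer}
    \mc A(F,F)+\alpha\|F\|_2^2\ge\tfrac12\|F\|_{\mc V}^2.
  \end{equation}
  The associated operator $\mc L$ is closed, extends $(L,\mc C)$, and
  generates an analytic semigroup on $L^2(\mu)$, see
  \cite[Chapter~1]{Ou}. Its resolvent is compact by
  Lemma~\ref{lem:vir}. Hence $e^{t\mc L}$ is compact for $t>0$.

  We show that $e^{t\mc L}=P_t$. First, for each bounded Borel $F$,
  \begin{equation}
    \label{eq:domL}
    R_\alpha F\in\mathrm{Dom}(\mc L),\qquad
    (\alpha-\mc L)R_\alpha F=F-BR_\alpha F.
  \end{equation}
  For $F=e_f$ with $f\in C_c^\infty(D)$ we have $P^0_tF\in\mc C$, and
  $LP^0_tF=\partial_tP^0_tF+BP^0_tF$ is bounded by
  $C(N+\beta)\in L^2(\mu)$ uniformly in $t$. So \eqref{eq:domL} holds
  because $\mc L$ is closed. By closedness and \eqref{eq:grad}, it is
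  stable under bounded pointwise limits, and it therefore holds for
  all $F$.

  Let $G_k=R_\alpha(F+B_kG_k)$ be as in Section~\ref{sec:un}, with
  $\alpha$ large. By \eqref{eq:domL},
  \begin{equation*}
    (\alpha-\mc L)G_k=F-(B-B_k)G_k.
  \end{equation*}
  The last term tends to zero in $L^1(\mu)$ by \eqref{eq:err}. The
  $G_k$ are uniformly bounded, so \eqref{eq:coer} applied to
  $G_k-G_j$ shows that they form a Cauchy sequence in $\mc V$. Testing
  the equation against functions of $\mc C$, we see that the limit is
  $(\alpha-\mc L)^{-1}F$. By \eqref{eq:lim}, it is also
  $\int_0^\infty e^{-\alpha t}P_tF\,dt$. Laplace inversion gives
  $P_tF=e^{t\mc L}F$ for bounded continuous $F$. The identity extends
  to $L^2(\mu)$ by the monotone class theorem and monotone
  convergence.

  \smallskip\noindent
  \emph{Step 2. The spectral gap.}
  Since $\mc L1=0$, the Fredholm alternative gives a real $u\ne0$ in
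  $L^2(\mu)$ with $\mc L^*u=0$. The signed measure $u\mu$ is
  invariant. Hence $(|u|\mu)P_t\ge|u|\mu$, and equality holds because
  the two masses agree. Normalizing $|u|\mu$ we obtain $\pi$.

  Let $\Pi F:=\pi(F)$. The operator $J:=P_1-\Pi$ is compact on
  $L^2(\mu)$, and $J^j=P_j-\Pi$. By Proposition~\ref{t:rev},
  $J^jF\to0$ in $L^2(\mu)$ for bounded $F$. An eigenfunction of $J^*$
  with eigenvalue of modulus at least one would then be orthogonal to
  all bounded functions. Hence the spectral radius of $J$ is smaller
  than $e^{-\theta}$ for some $\theta>0$.

  An operator that is compact on $L^2(\mu)$ and bounded on
  $L^\infty(\mu)$ is compact on $L^q(\mu)$ for $2\le q<\infty$
  \cite{Kr}. The eigenfunctions of $J$ in $L^q(\mu)$ lie in
  $L^2(\mu)$, so the same bound on the spectral radius holds there. By
  interpolation $P_t$ is bounded on $L^q(\mu)$, uniformly for
  $t\le1$. Therefore
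  \begin{equation}
    \label{eq:lq}
    \|P_tF-\pi(F)\|_q\le C_qe^{-\theta t}\|F\|_q,\qquad2\le q<\infty,
  \end{equation}
  with $\theta$ independent of $q$. This includes \eqref{eq:l2}.

  \smallskip\noindent
  \emph{Conclusion.}
  Let $\omega\in\Omega_H$ have $n$ particles, and let $s\le1$. By
  \eqref{eq:short2}, the density of $P_s(\omega,\cdot)$ is a sum
  $\rho'+\rho''$ of nonnegative functions with
  $\rho'\le C_\omega\psi_s$ and $\|\rho''\|_1\le C_\omega s^{1/4}$. If
  $q'$ is the exponent conjugate to $q$, then
  \begin{equation*}
    \|\rho'\|_{q'}\le\|\rho'\|_1^{1-2/q}\|\rho'\|_2^{2/q}
    \le C_\omega s^{-nd/q}.
  \end{equation*}
  For $|F|\le1$ and $t\ge1$, \eqref{eq:lq} thus gives
  \begin{equation*}
    |P_tF(\omega)-\pi(F)|
    \le C_{\omega,q}\big(s^{-nd/q}e^{-\theta t}+s^{1/4}\big).
  \end{equation*}
  The choice $s=e^{-4\theta t}$ and $q=8nd+2$ proves the theorem with
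  $c=\theta/2$.
\end{proof}

\appendix

\section{Continuity of the paths}
\label{sec:appa}

The next lemma holds for arbitrary coefficients $a,b$.

\begin{lemma}
  \label{lem:reg}
  Let $(\omega_t)_{t\ge0}$ be an $\Omega$-valued process such that
  $\bb E\,\omega_t(m)$ and
  $\int_0^t\bb E[|\omega_s|+\beta(\omega_s)^2]\,ds$ are finite for
  each $t$. Suppose that
  \begin{equation}
    \label{eq:weak}
    \bb E\big[Y\big(F(\omega_t)-F(\omega_s)\big)\big]
    =\int_s^t\bb E\big[Y\,LF(\omega_r)\big]\,dr
  \end{equation}
  whenever $F\in\mc C$, $s<t$, and $Y$ is a bounded measurable
  function of $(\omega_r)_{r\le s}$. Then the process has a continuous
  modification, whose law is a solution.
\end{lemma}

\begin{proof}
  Applying \eqref{eq:weak} to $F^2$ with $Y=1$, and to $F$ with
  $Y=F(\omega_s)$, we see that $F(\omega_t)$ is continuous in $L^2$.
  So the process is continuous in probability, and we may assume that
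  it is progressively measurable.

  Fix $f\in\mc D$ and take $F=\Phi(\omega(f))$. Letting $\Phi$ tend to
  the identity shows that $M^f$ is a martingale. It therefore has a
  c\`adl\`ag modification. A c\`adl\`ag process $X$ such that
  \begin{equation*}
    \Phi(X_t)-\int_0^t\big[\Phi'(X_s)\,v_s+\tfrac12\Phi''(X_s)\,q_s\big]ds
  \end{equation*}
  is a local martingale for all $\Phi(x)=e^{iux}$ is a semimartingale
  without jumps, with drift $v$ and quadratic variation
  $\int_0^tq_s\,ds$, see \cite[Theorem~II.2.42]{JS}. Hence this
  modification of $M^f$ is continuous and has the required quadratic
  variation. In particular, a.s.\ the functions $t\mapsto\omega_t(f)$,
  $f\in\mc D_0\cup\{m\}$, are uniformly continuous on the rational
  points of each interval $[0,T]$.

  It remains to show that the configurations $\omega_t$, for rational
  $t\le T$, a.s.\ form a relatively compact set. Indeed, since
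  $\mc D_0$ separates points, the path then extends continuously from
  the rationals, and the extension is a modification.

  Let $\vartheta$ be smooth, concave and nondecreasing, with
  $\vartheta(r)=r$ on $[0,1]$ and $\vartheta$ constant on
  $[2,\infty)$. The functions $m_j:=\vartheta(jm)/j\in\mc D$ decrease
  to zero and satisfy
  \begin{equation*}
    \Delta m_j\le0,\qquad|\nabla m_j|\le C\ind_{m\le2/j},\qquad
    m\ind_{m\le1/j}\le m_j.
  \end{equation*}
  Take $T$ rational and a rational partition $(t_i)$ of $[0,T]$. By
  \eqref{eq:mp}, for rational $t\le T$,
  \begin{equation*}
    \omega_t(m_j)\le\max_i\omega_{t_i}(m_j)
    +2\sup_{s\le T}|M^{m_j}_s|
    +C\max_i\int_{t_i}^{t_{i+1}}\beta(\omega_s)\,ds.
  \end{equation*}
  As $j\to\infty$ the first term vanishes a.s. The second vanishes in
  $L^2$, because $\bb E\langle M^{m_j}\rangle_T\to0$. The third
  vanishes with the mesh of the partition. Thus
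  $\sup_t\omega_t(m_j)\to0$ in probability, and a.s.\ by monotonicity.
  The measures $m\omega_t$ are therefore tight and of bounded mass,
  and Prokhorov's theorem applies.
\end{proof}

\section{Two counterexamples}
\label{sec:appb}

\begin{pro}
  Let $\phi\equiv-1$, and let $\lambda$ be a constant with
  $\lambda|D|\ge2$. Then {\rm(A2)} and {\rm(A3)} hold, but
  $\Omega_*=\emptyset$.
\end{pro}

\begin{proof}
  Here $b=0$ and $a=\lambda e^N$. Take $F:=e^{-N}$. Since
  $P^0_tF\ge F$, formula \eqref{eq:one} gives, on finite
  configurations,
  \begin{equation*}
    BR_\alpha F\le-c_\alpha,\qquad
    c_\alpha:=(1-e^{-1})\frac\lambda2\int_0^\infty dt\,e^{-\alpha t}
    \int_{\partial D}\partial_\nn p_t1\,d\sigma.
  \end{equation*}
  Suppose that a solution exists. The left hand side of
  \eqref{eq:dyn} is nonnegative, so letting $T\uparrow\infty$ we get
  $0\le(1-c_\alpha)/\alpha$. On the other hand
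  $\frac12\int\partial_\nn p_t1\,d\sigma=-\frac d{dt}\int_Dp_t1\,dx$.
  Hence $c_\alpha\to(1-e^{-1})\lambda|D|>1$ as $\alpha\downarrow0$, a
  contradiction.
\end{proof}

\begin{pro}
  Let $\phi(x)=|x|^2$ and $\lambda=1$. Then {\rm(A1)--(A3)} hold and
  $\pi=\mu$, but \eqref{eq:l2} fails.
\end{pro}

\begin{proof}
  For $k$ particles with barycenter $\bar x$ we have
  $H=k\sum_i|x_i-\bar x|^2$. The law $\mu(\cdot\,|\,N=k)$ can thus be
  sampled as follows. Take $\bar x$ uniform in the convex hull of $D$.
  Independently of it, take the $x_i-\bar x$ jointly Gaussian and
  centered, each coordinate having variance at most $1/(2k)$. Then
  condition on all the points lying in $D$, an event whose probability
  is bounded below uniformly in $k$. We may assume that
  $\{|x|\le4r\}\subset D$. Then, for large $k$,
  \begin{equation*}
    \mu(\diam\omega\ge r\,|\,N=k)\le Ce^{-ck},\qquad
    \mu(\diam\omega<r,\ |\bar x|\le r\,|\,N=k)\ge c.
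  \end{equation*}

  Choose smooth functions with values in $[0,1]$ as follows:
  $f\in C_c^\infty(D)$ equals one on $\{|x|\le3r\}$; $\chi$ is
  supported in $\{|x|<2r\}$ and equals one on $\{|x|\le r\}$;
  $\vartheta$ vanishes on $(-\infty,-1/2]$ and equals one on
  $[0,\infty)$. Define $F_n\in\mc C$ by
  \begin{equation*}
    F_n(\omega):=\vartheta\big(\omega(f)-n\big)\,
    \chi\Big(\frac{\sum_{x\in\omega}xf(x)}{\omega(f)}\Big).
  \end{equation*}
  This function and its gradient vanish on $\{N<n\}$, and
  $|\nabla F_n|^2\le CN$ everywhere. If $\diam\omega<r$, then near
  $\omega$ either $F_n=0$ or $F_n=\chi(\bar x)$, so
  $|\nabla F_n|^2\le C/N$. Hence, for large $n$,
  \begin{equation*}
    \mc E(F_n)\le\frac Cn\,\mu(N\ge n),\qquad
    \mu(F_n^2)\ge c\,\mu(N\ge n),\qquad
    \mu(F_n)\le\mu(N\ge n).
  \end{equation*}
  The ratio of $\mc E(F_n)$ to the variance of $F_n$ tends to zero. So
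  the self-adjoint semigroup $P_t$ has no spectral gap.
\end{proof}

\end{document}
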